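# Inspection Games with General Penalties and an Uninformed Inspector

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inspector distributes $m$ inspections over $n$ periods. An inspectee, who observes the inspections, intends up to $k$ violations. The inspector learns of a violation only by catching it, which ends the game. Von Stengel (2016) solved this game when detection is certain and penalties are proportional to rewards, and showed that his recursive method requires this proportionality.

We extend his explicit solution to non-proportional penalties and imperfect detection. The main assumption is that the last violation is the most strongly deterred relative to its reward. Our formula gives the value whenever it reaches an explicit threshold. This is automatic in von Stengel's case, and the threshold is sharp when detection is certain.

We also answer a question of Maschler, who asked whether the solution with a fully informed inspector can be used to solve the game for general payoffs. The value with full information is computable to any precision in polynomial time, whereas we prove that without full information this is #P-hard. However, the two values differ by at most $7\sqrt{(\ln m)/m}$ times the payoff range.

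*MSC subject classification:* 91A05, 91A20, 68Q17

## 1 Introduction

In an inspection game, one player tries to enforce a rule with fewer checks than the other player has opportunities to break it. Such games arise in nuclear safeguards, customs control and auditing. They are surveyed by Avenhaus, von Stengel, and Zamir [3] and by Avenhaus and Krieger [2].

This paper concerns the sequential game of Dresher [5], as generalized to several violations by von Stengel [14, 16]. Its difficulty is that the inspector does not know how many violations have already succeeded. Theorem 1 of [16] solves the zero-sum game when each penalty is the same multiple of the corresponding reward. In that case the inspector would have no use for the missing information, so the game can be treated recursively. By Theorem 2 of [16], no other penalties have this property. This excludes, for example, a fixed fine for violations of different size, or a higher fine for a repeated offence. General penalties and detection errors are both left open in [16, §6], where the question about general penalties is attributed to Maschler.

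Our main result is an explicit solution that remains valid when the missing information does matter. The inspectee's optimal strategy exploits the inspector's ignorance. He makes the inspector indifferent only on average over his own possible pasts, and he violates with priority when he has so far violated least. For arbitrary penalties, we show that no efficiently computable formula exists unless all #P problems are solvable in polynomial time. We also bound what the missing information is worth.

The closest earlier work is [16], from which we take the inspector's strategy and the sums $s(n,m)$ below. Imperfect detection of a single violation was studied by Baston and Bostock [4] and Rinderle [12]. Ferguson and Melolidakis [7] treat several violations with full information. Hohzaki and Masuda [10] and Hohzaki [9] study smuggling games with an uninformed inspector. The model in [9] has constant rewards, penalties and capture probabilities, and overlaps with ours; we know of no earlier closed form for it. Following the distribution of the informed player's state, as we do, is a standard method [1, 11].

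In §2 we state and prove the main theorem, and in §3 we discuss its scope. Section 4 contains the hardness result and §5 the approximation result. Section 6 lists what remains open.

## 2 Zero-sum game with general penalties and imperfect detection

A *position* $(n,m)$, with $0\le m\le n$, gives the numbers of remaining periods and inspections. The inspectee's *type* $j$ is the number of violations he still intends. It is initially $k$. As in [16], index $k$ therefore refers to the first violation and index $1$ to the last. For $1\le j\le k$ there is a reward $r_j\ge0$, a penalty $f_j\ge-r_j$, and a detection probability $d_j\in(0,1]$.

If $n>m>0$, the inspector chooses whether to inspect, and an inspectee of type $j>0$ simultaneously chooses whether to violate. An inspected violation is caught with probability $d_j$. The inspectee then pays $f_j$, keeps his earlier rewards, and the game ends. Any other violation earns $r_j$ and lowers the type to $j-1$.

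The boundary rules are those of [16]. If $m=0$, the inspectee collects his next $\min\{j,n\}$ rewards. If $m=n$, he acts legally for the rest of the game. The latter rule is no restriction when $d_jf_j\ge(1-d_j)r_j$ for all $j$.

The inspectee observes the entire past. The inspector knows only his own actions and that nobody has been caught. His pure strategies are therefore *schedules*, that is, sets of $m$ periods. The game is zero-sum, and $w(n,m,k)$ denotes its value **to the inspectee**. We write $\hat w(n,m,k)$ for the value with *full information*, where the inspector also observes the entire past. Clearly $\hat w\le w$. Let
$$R_j=r_1+\dots+r_j,\qquad c_j=R_j+f_j .$$
Thus $c_j$ is the penalty plus the rewards forgone when type $j$ is caught, and $c_j\ge R_{j-1}\ge0$.

**Theorem 1.** *Let $n>m>0$ and $k>0$. Suppose that for some $b>-1$ the numbers*
$$g_j=(1+b)r_j-d_j(r_j+f_j)$$
*are nonnegative, with $g_1=0$. Assume one of the following.*

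- *(P) All $d_j$ equal $1$. Then let $\ell\le k$ be maximal with $g_1=\dots=g_\ell=0$.*
- *(I) For all $j$, we have $r_j>0$ and $d_jc_j\ge r_1$. Then let $\ell=1$.*

*Let $e_{i,h}$ be the coefficient of $x^h$ in $\prod_{j=k+2-i}^{k}(1+(1-d_j)x)$. Define*
$$s(n,m)=\sum_{i=0}^m\binom ni b^{m-i},\qquad s(n,-1)=0,$$
$$t(n,m,k)=\sum_{i=1}^k\ \sum_{h=\max\{0,\,m+i-n\}}^{m}e_{i,h}\left[r_{k+1-i}\binom{n-i}{m-h}+g_{k+1-i}\,s(n-i,m-h-1)\right],\tag{1}$$
*and $W(n,m,k)=t(n,m,k)/s(n,m)$.*

*(a) The inspector holds the inspectee to at most $W(n,m,k)$ by inspecting, in each position, with the corresponding probability*
$$p(n,m)=\frac{s(n-1,m-1)}{s(n,m)}.\tag{2}$$

*(b) If*
$$W(n,m,k)\ge R_k-R_\ell,\tag{3}$$
*then $w(n,m,k)=W(n,m,k)$, and (2) is optimal. The inspectee has an optimal strategy that yields exactly this payoff against every schedule. Under it, after any inspection history, at most two consecutive types have positive probability.*

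*(c) Let $\ell<k\le n-m$ and $g_{\ell+1}>0$, where the latter is automatic in case (P). If (3) fails, then $w(n,m,k)<W(n,m,k)$.*

*Proof.* The definition of $s$ gives $s(n,0)=1$, $s(n,n)=(1+b)^n$, and
$$s(n,m)=s(n-1,m)+s(n-1,m-1),\qquad s(n,m)-b\,s(n,m-1)=\binom nm .\tag{4}$$
Hence $s(n,m)>0$ for $0\le m\le n$, and $0<p(n,m)<1$ for $0<m<n$.

We use (1) for all positions and types, and put $t(n,-1,j)=0$. Then $t\ge0$, and $t(n,m,j)=0$ if $j=0$ or $m=n$. Separating the term $i=1$ gives, for $n>m\ge0$ and $j>0$,
$$t(n,m,j)=r_j\binom{n-1}m+g_j\,s(n-1,m-1)+t(n-1,m,j-1)+(1-d_j)\,t(n-1,m-1,j-1).\tag{5}$$
We have $(1-d_j)r_j-d_jf_j=g_j-br_j$. By (4), equation (5) therefore says that
$$W(n,m,j)=pB+(1-p)D,\tag{6}$$
where $p=p(n,m)$ and
$$B=-d_jf_j+(1-d_j)\bigl(r_j+W(n-1,m-1,j-1)\bigr),\qquad D=r_j+W(n-1,m,j-1).$$
For $m=0$ the term $pB$ is absent. So $W$ is the payoff against (2) from violating at every opportunity.

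*Step 1: the cost of legal action.* For $n>m\ge0$, let
$$\Delta(n,m,j)=t(n,m,j)-t(n-1,m,j)-t(n-1,m-1,j).$$
Acting legally once and then violating at every opportunity yields $W-\Delta/s$ against (2). We have $\Delta(n,m,0)=0$. Also, $\Delta(n,0,j)$ equals $r_{j-n+1}$ if $j\ge n$, and is zero otherwise. For $m,j>0$, substituting (5) and using (4) gives
$$\begin{aligned}\Delta(n,m,j)&=\Delta(n-1,m,j-1)+(1-d_j)\Delta(n-1,m-1,j-1)\qquad(n\ge m+2),\\ \Delta(m+1,m,j)&=g_j(1+b)^{m-1}+(1-d_j)\Delta(m,m-1,j-1).\end{aligned}\tag{7}$$
Thus $\Delta\ge0$, and backward induction proves (a). Moreover,
$$\Delta(n,m,j)=0\qquad\text{if } n>m>0\text{ and } j\le\ell+n-m-1.\tag{8}$$
In case (P) this holds because (7) gives $\Delta(n,m,j)=g_{j-n+m+1}(1+b)^{m-1}$, read as zero if the index is not positive. In case (I) it follows from (7) by induction on $j$, using $g_1=0$ and $\Delta(n,0,j)=0$ for $j<n$.

*Step 2: $W$ is nonincreasing in $m$.* Let $\rho(n,m)=s(n,m)/s(n,m-1)$ for $1\le m\le n+1$. By (4), $\rho(n,n+1)=b$ and $\rho(n+1,1)=\rho(n,1)+1$. For $2\le m\le n+1$, the ratio $\rho(n+1,m)$ is a weighted average of $\rho(n,m)$ and $\rho(n,m-1)$. By induction on $n$, it follows that $\rho(n,m)$ is nonincreasing in $m$. Since $p(n,0)=0$ and $p(n,m)=1/(1+\rho(n-1,m))$ for $0<m<n$, the probability $p(n,m)$ is nondecreasing in $m$.

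We now show $W(n,m-1,j)\ge W(n,m,j)$ by induction on $n$. This is clear if $m=n$ or $j=0$. Otherwise, let $p',B',D'$ be the quantities in (6) for $m-1$. Then
$$W(n,m-1,j)-W(n,m,j)=p'(B'-B)+(p-p')(D'-B)+(1-p)(D'-D).$$
The first term, which is absent if $m=1$, and the last term are nonnegative by induction. The middle term is nonnegative because $D'-B=d_j(r_j+f_j+W(n-1,m-1,j-1))$.

*Step 3: losses.* The *loss* of an inspectee of type $j$ is $R_j$ minus his future payoff. It equals $c_i$ if he is caught as type $i$, and $R_i$ if he ends uncaught as type $i$. In particular it is never negative. Let $\lambda(n,m,j)=R_j-W(n,m,j)$. In both cases (P) and (I),
$$c_j\ge d_jc_j\ge R_\ell\quad\text{for } j>\ell,\qquad\qquad r_{\ell+1}>0\quad\text{if }\ell<k.\tag{9}$$
In case (P), the last inequality follows from $g_{\ell+1}>0$. We claim that
$$\lambda(n,m,j)\ge R_\ell\ \text{ if } j\ge\ell+n-m,\quad\text{with strict inequality if } j>\ell+n-m.\tag{10}$$
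To see this, let the inspectee violate at every opportunity against (2). With positive probability the first $n-m$ periods are uninspected, and his loss is $R_{j-n+m}$. Otherwise the first inspection meets a violation by some type $i>\ell$, and his conditional expected loss is at least $d_ic_i$. So (10) follows from (9).

*Step 4: the inspectee's strategy.* For a given inspection history, let $\mu_j$ be the probability that the inspectee is uncaught and has type $j$. Write
$$|\mu|=\sum_j\mu_j,\qquad \Lambda(n,m,\mu)=\sum_j\mu_j\lambda(n,m,j).$$
Let $J$ be the largest type with $\mu_J>0$, with $J=0$ if $\mu=0$. Call $\mu$ *admissible* at $(n,m)$ if its support lies in $\{J-1,J\}$ and
$$J\le\ell\qquad\text{or}\qquad\Lambda(n,m,\mu)\le R_\ell|\mu|.$$
By (10), every admissible vector satisfies
$$J\le\ell+n-m.\tag{11}$$
By (3), the initial vector, which is concentrated on type $k$, is admissible.

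We prove by induction on $n$ that from an admissible $\mu$ the inspectee can obtain the $\mu$-weighted expected loss $\Lambda=\Lambda(n,m,\mu)$ against every schedule, passing only through admissible vectors. Together with (a), this gives (b). The claim is immediate if $m=0$ or $m=n$, so let $n>m>0$.

Suppose type $j$ violates with probability $a_j/\mu_j$, where $0\le a_j\le\mu_j$ and $a_0=a_{k+1}=0$. The next vector, without and with an inspection, is
$$\mu^0_j=\mu_j-a_j+a_{j+1},\qquad\mu^1_j=\mu_j-a_j+(1-d_{j+1})a_{j+1}.\tag{12}$$
Put
$$L_0=\Lambda(n-1,m,\mu^0),\qquad L_1=\sum_{j\ge1}a_jd_jc_j+\Lambda(n-1,m-1,\mu^1).$$
By (6) and the definition of $\Delta$,
$$pL_1+(1-p)L_0=\Lambda+\sum_j(\mu_j-a_j)\frac{\Delta(n,m,j)}{s(n,m)}.\tag{13}$$

Starting from $a=0$, first raise $a_J$ to $\mu_J$ and then raise $a_{J-1}$ to $\mu_{J-1}$, omitting indices below $1$. At the start of this path, $L_0\ge L_1$ by Step 2, so $L_0\ge\Lambda$ by (13).

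At the end of the path, the sum in (13) vanishes, and we claim that $L_0\le\Lambda$. If (P) holds or $J\le1$, each violating type has $d_jc_j\ge R_{j-1}\ge\lambda(n-1,m,j-1)$. Hence $L_1\ge L_0$, and the claim follows from (13). If (I) holds and $J\ge2$, then $\mu_0=0$ and $L_1\ge r_1|\mu|\ge\Lambda$. Again the claim follows from (13).

By continuity, some point of the path has $L_0=\Lambda$. **The inspectee uses the first such point.**

By the choice of the path, $\mu^0$ and $\mu^1$ are each supported on two consecutive types. The vector $\mu^0$ is admissible because $|\mu^0|=|\mu|$, $L_0=\Lambda$, and its largest type is at most $J$. Every type with $\mu_j>a_j$ is in the support of $\mu^0$. By (11), applied at $(n-1,m)$, such a type satisfies $j\le\ell+n-m-1$. By (8), the sum in (13) therefore vanishes, and so $L_1=\Lambda$ as well.

It remains to show that $\mu^1$ is admissible. We may assume that its largest type exceeds $\ell$, so that $J>\ell$. Then every violating type exceeds $\ell$. Indeed, if $a_{J-1}>0$, then $a_J=\mu_J$, and the largest type of $\mu^1$ is at most $J-1$. By (9),
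$$\Lambda(n-1,m-1,\mu^1)=\Lambda-\sum_ja_jd_jc_j\le R_\ell\Bigl(|\mu|-\sum_ja_jd_j\Bigr)=R_\ell|\mu^1|.$$
The inductive hypothesis now applies to $\mu^0$ and $\mu^1$. The loss is thus $L_0=\Lambda$ or $L_1=\Lambda$, whatever the schedule. This proves (b).

*Step 5: necessity of (3).* Assume the hypotheses of (c) and $w=W$. Under (2) every schedule has positive probability. An optimal strategy of the inspectee therefore earns exactly $W$ against every schedule. It is also a best response to (2), so it never acts legally at a reached position where $\Delta>0$. By (7),
$$\Delta(n',m,j)\ge g_{\ell+1}(1+b)^{m-1}>0\qquad\text{if } n'>m\text{ and } j-(n'-m)=\ell .$$
Consider the schedule consisting of the last $m$ periods. The quantity $j-(n'-m)$ starts at $k-(n-m)\le0$. A violation leaves it unchanged, and legal action raises it by one. Hence it never exceeds $\ell$. The inspectee thus ends uncaught with type at most $\ell$, which gives $W\ge R_k-R_\ell$. ∎

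If $d_j=1$ and $f_j=br_j$ for all $j$, then $\ell=k$, condition (3) always holds, and (1) becomes $\sum_i r_{k+1-i}\binom{n-i}m$. This is the value formula of [16, Theorem 1]. In this case every single type is admissible, so Step 4 can be applied type by type and also gives $\hat w=W$.

## 3 Scope and interpretation of the main theorem

For positive rewards, the assumption on the $g_j$ says that $d_j(1+f_j/r_j)$ is largest for $j=1$, where it equals $1+b$. The equations between penalties and rewards required in [16] are thus replaced by inequalities. Under (3), the inspector needs to know only the data of the last violation. The inspectee finds his move in each period by solving a piecewise linear equation with two pieces.

For example, let $d_j=d$ and $r_j\ge r_1>0$ for all $j$. The assumption on the $g_j$ then holds whenever $0\le f_j\le f_1$. This covers escalating fines, a fixed fine, and a fixed fine plus confiscation of all earlier gains. In the last two cases $c_j\ge c_1$, so (I) only requires $b\ge0$. This means that a last violation which is certain to be inspected does not pay.

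Condition (3) holds whenever the inspection rate is below a constant that depends only on the payoffs and detection probabilities.

**Corollary 1.** *In Theorem 1, let $b\ge0$ and $k\le n-m$. Then $w(n,m,k)=W(n,m,k)$ if*
$$\frac mn\sum_{j=1}^kd_jc_j\le R_\ell .$$

*Proof.* Under (2), a given pattern of $h\le m$ inspections in the first $k$ periods has probability $s(n-k,m-h)/s(n,m)$, because the product of the probabilities telescopes. By symmetry, each of these periods is inspected with probability $p(n,m)$. This is at most $m/n$, since
$$n\,s(n-1,m-1)=\sum_{i=1}^m i\binom nib^{m-i}\le m\,s(n,m).$$
An inspectee who violates in the first $k$ periods has a loss only if he is caught. Hence $R_k-W\le\frac mn\sum_jd_jc_j$, which gives (3). ∎

The new cases cannot be obtained from the recursion with full information. Take $m=1$, $k=2$, certain detection and unit rewards, with $f_2=0$ and $f_1=1$. Then $b=g_2=\ell=1$, and Theorem 1 gives
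$$w(n,1,2)=\frac{2n-2}{n+1}\qquad(n\ge3).$$
With full information, $\hat w(2,1,1)=1/3$ and $\hat w(2,1,2)=1/2$. For $n=3$, the payoffs for legal action and violation are therefore $(2,0)$ under inspection and $(1/2,4/3)$ otherwise. This gives $\hat w(3,1,2)=16/17$, whereas $w(3,1,2)=1$.

Imperfect detection makes the informed inspector's strategy depend on the type even when all violations are alike. For constant $r_j>0$, $f_j$ and $d_j=d<1$, with $b\ge0$, he inspects at position $(2,1)$ with probability $1/(2+b)$ against type 1 and $1/(1+b+d)$ against type 2. Case (I) solves this game for the uninformed inspector under (3).

## 4 Hardness for arbitrary penalties

The value $\hat w$ is obtained by solving $O(nmk)$ games of size $2\times2$. The value of a matrix game is 1-Lipschitz in its entries. Rounding each value to within $2^{-L}/n$ therefore gives $\hat w$ to within $2^{-L}$, in time polynomial in $n$, $L$ and the length of the payoff data.

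Maschler asked whether this solution can be used to solve the game without full information [16, §6]. The next theorem shows that no polynomial-time method does so, unless all #P problems are solvable in polynomial time. The idea of extracting a count from differences of a sum of positive parts is known from stochastic programming [6, 8]. Our task is to produce such a sum inside the inspection game.

**Theorem 2.** *Given $n,m,k,L$ in unary and rational $r_j,f_j\ge0$ in binary, with all $d_j=1$, it is #P-hard under polynomial-time Turing reductions to compute $w(n,m,k)$ to within $2^{-L}$. This remains true if all rewards are required to be positive.*

*Proof.* The last statement follows from the first, because raising each reward by $\gamma$ changes the value by at most $k\gamma$.

Let $u_1,\dots,u_m,u$ be positive integers, and let $Z$ be the number of subsets of $\{1,\dots,m\}$ whose $u_i$ sum to $u$. Computing $Z$ is #P-hard. Indeed, counting perfect matchings is #P-hard [13], and it reduces to this problem: number the vertices, encode an edge $\{x,y\}$ as $B^x+B^y$ with $B$ larger than the number of edges, and take $u=\sum_xB^x$.

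*Step 1: the game.* Put
$$\beta(j,i)=\binom{j+i-2}{i-1},\qquad P=(3m)!,\qquad K=1+mP^2\Bigl(u+\sum_iu_i\Bigr).$$
For $1\le i\le m$ define the positive integers
$$\phi_{2i-1}=\frac{PK^i}{\beta(2i-1,i)},\qquad\phi_{2i}=\frac{P(K^i+u_i)}{\beta(2i,i)},\qquad\theta=P\Bigl(u+\sum_{i=1}^mK^i\Bigr).$$
Let $n=3m+1$, $k=2m+1$, and
$$Q=2^n\max\{\theta+1,\phi_1,\dots,\phi_{2m}\},\quad\varepsilon=\frac1{100Q^3},\quad\eta=\frac{\varepsilon}{100Q},\quad F=\frac{12Q}{\eta^2}.$$
All these numbers have polynomial length. The payoffs depend on a parameter $H\ge0$:
$$r_k=1,\quad r_{k-1}=\dots=r_2=0,\quad r_1=H,\qquad f_k=F,\quad f_j=\varepsilon H\phi_j\ \ (j<k).$$

Suppose the first period is not inspected. The rest of the schedule is then a word $S$ with $m$ ones (inspections) and $2m$ zeros. Let $\chi_S=1$ if $S$ ends in $0$, and $\chi_S=0$ otherwise.

An inspectee who acted legally in the first period can no longer obtain $H$. If he waits until the inspections run out, he receives $\chi_S$.

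An inspectee who violated obtains $H$ only by violating at exactly the zeros of $S$. Let *plan $S'$* be to violate at the zeros of $S'$ as long as the observed schedule agrees with $S'$, and to act legally afterwards. Each pure continuation strategy is at most as good as some plan against every schedule. To find that plan, let the inspector inspect exactly when the strategy acts legally, until a boundary position is reached. Against any other schedule, the inspectee is at the first disagreement either caught or loses all prospect of a further reward.

Plan $S'$ earns the further payoff $H(I-\varepsilon M)_{SS'}$ against $S$. Here $M_{SS'}=\phi_j$ if $S'$ lexicographically precedes $S$ and $S$ has $j$ zeros after the first disagreement. Otherwise $M_{SS'}=0$. The matrix $M$ is nonnegative and strictly triangular. Its dimension and its row sums are at most $Q$.

*Step 2: encoding the subsets.* Let $E=M(\mathbf 1-\chi)$. Words $S$ with $\chi_S=1$ correspond to sequences $1\le j_1\le\dots\le j_m\le2m$, where $j_h$ is the number of zeros after the $h$th last one. Exactly $\beta(j_h,h)$ words first differ from $S$ at that one and end in $1$. Hence
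$$E_S=\sum_{h=1}^m\phi_{j_h}\,\beta(j_h,h)=\delta_0+\sum_{i=1}^m\delta_iK^i,\qquad\delta_i=\sum_{h:\,\lceil j_h/2\rceil=i}\frac{P\,\beta(j_h,h)}{\beta(j_h,i)}\quad(i\ge1),$$
where $\delta_0$ collects the terms containing some $u_i$. All of $\delta_0,\dots,\delta_m$ are integers in $[0,K)$. So $E_S=\theta$ if and only if $\delta_0=Pu$ and $\delta_1=\dots=\delta_m=P$.

If $\delta_1,\dots,\delta_m$ are all positive, then $j_i\in\{2i-1,2i\}$ for all $i$. In that case $\delta_i=P$ for $i\ge1$, and $\delta_0=P\sum_{i:\,j_i=2i}u_i$. Consequently
$$Z=\bigl|\{S:\chi_S=1,\ E_S=\theta\}\bigr|.\tag{14}$$

*Step 3: a linear program that reveals $Z$.* Let
$$Y(z)=\min\{\mathbf 1^\top y:\ y\ge0,\ \chi+(I-\varepsilon M)y\ge z\mathbf 1\}.$$
Since $M$ is nonnegative and strictly triangular, the feasible set has a least element. It is the unique solution of
$$y=(z\mathbf 1-\chi+\varepsilon My)^+ .\tag{15}$$
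As $\varepsilon Q\le1/2$, equation (15) gives $\|y\|_\infty\le2$ for $z\le1$, and
$$Y(z)\le2Q\quad(z\le1),\qquad|Y(z)-Y(z')|\le2Q|z-z'|.\tag{16}$$

Let $z_\tau=1-\varepsilon\tau$ with $0\le\tau\le Q$. For $z=z_\tau$, equation (15) gives $\|y-(\mathbf 1-\chi)\|_\infty\le3\varepsilon Q$. Substituting this back into (15) shows that $Y(z_\tau)$ differs by at most $3\varepsilon^2Q^3$ from
$$\sum_{S:\,\chi_S=0}\bigl(1+\varepsilon(E_S-\tau)\bigr)+\varepsilon\sum_{S:\,\chi_S=1}(E_S-\tau)^+ .$$
The first sum is affine in $\tau$, and the $E_S$ are integers. By (14),
$$\bigl|Y(z_{\theta-1})-2Y(z_\theta)+Y(z_{\theta+1})-\varepsilon Z\bigr|\le12\varepsilon^2Q^3=0.12\,\varepsilon.$$
So $Z$ is found by rounding if we can compute $Y(z)$ to within $\varepsilon/20$ for a given $z\in[1/2,1]$.

*Step 4: from game values to $Y$.* Write $w=w(n,m,k)$ and $w'=w(n-1,m-1,k)$. Both lie in $[0,1+H]$. Let
$$a^*=\frac{w'-w}{w'+F},$$
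which solves $(1-a)w'-aF=w$. We claim that
$$Y(w-\eta)\le a^*H\le Y(w+\eta)\qquad\text{if } w\le1+\eta.\tag{17}$$

Suppose the right inequality fails, and let $y$ attain $Y(w+\eta)$. Let the inspectee, with probability $y_S/H$ for each $S$, violate in the first period and then follow plan $S$. These probabilities have a sum $a<a^*\le1$. With the remaining probability he acts legally. He then plays optimally if the first period was inspected, and otherwise waits until the inspections run out. If the first period is inspected, he earns at least $(1-a)w'-aF>w$. Against the schedule $0S$ he earns
$$a+(1-a)\chi_S+((I-\varepsilon M)y)_S\ge w+\eta.$$
This contradicts the definition of $w$.

For the left inequality, take an optimal strategy that uses plans after a violation in the first period. Let $a$ be the probability of that violation. Since the inspector may inspect in the first period, $(1-a)w'-aF\ge w$. Hence $a\le a^*$ and $aF\le1+H$. If $aH>2Q$, the inequality follows from (16). Otherwise $a^2F\le a+aH\le3Q$, so $a\le\eta/2$.

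Consider an inspection history that begins with $0$ and leads to a position off the boundary. Let $x$ be the probability that the inspectee attempts his first violation there. A schedule that inspects there holds him to at most $1+aH-xF$. Since $w\ge0$,
$$x\le(1+aH)/F\le3Q/F.\tag{18}$$
Against $0S$, the plays that begin with legal action therefore contribute at most $\chi_S+9mQ/F\le\chi_S+\eta/2$ to his payoff. Let $y_S$ be $H$ times the probability of violating in the first period and then following plan $S$. Then $\mathbf 1^\top y=aH$ and $\chi+(I-\varepsilon M)y\ge(w-\eta)\mathbf 1$. This proves (17).

*Step 5: choosing $H$.* The value $w$ is 1-Lipschitz in $H$, because the payoff of every outcome is.

For $H=0$ we have $a\le1/F$ and, by (18), $x\le1/F$. The schedule consisting of the last $m$ periods then shows $w\le n/F<1/2$.

For $H=4QF$, let the inspectee choose uniformly among the $\binom nm$ plans for all $n$ periods. Against any schedule one of these earns $1+H$, and each other one loses at most $F+\varepsilon H\max_j\phi_j$. So $w\ge(H-2^nF-\varepsilon HQ)/2^n\ge1$.

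Bisection with approximate values of $w$ therefore finds, in polynomially many steps, an $H$ with $|w-z|\le\eta$. By (16) and (17), $|a^*H-Y(z)|\le4Q\eta$. Approximating $w$ and $w'$ to polynomially many digits gives $a^*H$ to within $\eta$. This gives $Y(z)$ to within $5Q\eta=\varepsilon/20$, as required. ∎

## 5 The value of information

Theorem 2 concerns high precision. For moderate precision, Maschler's question has a positive answer, uniformly in $n$ and $k$.

**Theorem 3.** *Let $n>m\ge2$ and $k>0$, and let $d_j=1$ and $r_j,f_j\ge0$ for all $j$. With $\Omega=R_k+\max_jf_j$,*
$$0\le w(n,m,k)-\hat w(n,m,k)\le7\,\Omega\sqrt{(\ln m)/m}.$$

*Proof.* Let $\delta=\sqrt{(\ln m)/m}$. Both values lie in $[0,\Omega]$, so we may assume $\delta<1/7$. Then $m\ge3$ and $e^{-\delta^2m/2}=m^{-1/2}\le\delta$. Put
$$x=(1-\delta)m/n,\qquad x'=\min\{1,(1+3\delta)m/n\}.$$
Let $\Phi_i(x)$ be the expected payoff from attempting the first $i$ violations when each is caught independently with probability $x$.

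Let the uninformed inspector inspect independently with probability $x$ until a boundary position is reached. By the Chernoff bound, $n$ such trials have $m$ or more successes with probability at most $e^{-\delta^2m/2}$. Outside this event he never runs out of inspections. Hence
$$w\le\max_{0\le i\le k}\Phi_i(x)+\delta\Omega .$$
The geometric distributions with parameters $x$ and $x'$ have total variation distance at most $1-x/x'\le4\delta$. So $\Phi_i(x)\le\Phi_i(x')+4\delta\Omega$. Also $(1-x')^{\lceil\delta n\rceil}\le e^{-\delta m}\le\delta$. If $i^*$ maximizes $\Phi_i(x')$ over $0\le i\le\min\{k,\lceil\delta n\rceil\}$, it follows that
$$w\le\Phi_{i^*}(x')+6\delta\Omega.$$

It remains to show $\hat w\ge\Phi_{i^*}(x')-\delta\Omega$. If $x'=1$, then $\Phi_{i^*}(x')=0$ and this is clear. Otherwise, fix a behavior strategy of the fully informed inspector. Call a period *cheap* if its conditional inspection probability is at most $x'$. At boundary positions this probability is $0$ or $1$. Let the inspectee violate in the first $i^*$ cheap periods.

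By the choice of $i^*$, his remaining planned attempts always have nonnegative expected payoff at rate $x'$. His payoff so far plus this expectation, taken as zero once he is caught, is therefore a submartingale starting at $\Phi_{i^*}(x')$. Its final value exceeds his actual payoff only if he ends uncaught with attempts left, and then by at most $\Omega$.

In that event at least $n'=n-\lceil\delta n\rceil+1$ periods are not cheap, and at most $m$ of them are inspected. By stochastic domination, this has probability at most $\Pr(\mathrm{Bin}(n',x')\le m)$. The mean of this binomial variable is at least $(1-\delta)(1+3\delta)m\ge(1+\frac32\delta)m$. By the Chernoff bound, the probability is at most $e^{-\delta^2m/2}\le\delta$. ∎

**Corollary 2.** *For each fixed $\epsilon>0$ and rational payoffs as in Theorem 3, $w(n,m,k)$ can be computed to within $\epsilon\Omega$ in time polynomial in $n$ and the length of the data.*

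*Proof.* If $m$ exceeds a constant that depends only on $\epsilon$, approximate $\hat w$ and apply Theorem 3. Otherwise solve the linear program with vectors $\mu$ and $a$ for each inspection history, linked by (12), and one payoff constraint for each schedule. This variant of the sequence form [15] has $O(kn^{m+1})$ variables and constraints. ∎

## 6 Conclusions

Proportional penalties are needed to reduce the inspection game to a recursion with full information, but they are not needed for an explicit solution. Theorem 1 gives the value and optimal strategies for a set of rewards, penalties and detection probabilities with nonempty interior. For arbitrary nonnegative penalties, the game with full information approximates the value (Theorem 3), while computing the value to high precision is #P-hard (Theorem 2).

We have not determined the value when (3) fails, and we make no claim that the optimal strategies are unique. It is open whether the running time in Corollary 2 can be made polynomial in $1/\epsilon$. The non-zero-sum and leadership games of [16] also remain to be solved for non-proportional penalties.
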